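\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\nbhd}{Nbhd}
\newcommand{\hatQ}{\widehat{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\mobius}{M\"obius }

\begin{document}
\title[Bridge number and non-integral surgery]{A shorter proof of the bridge number bound for non-integral Dehn surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be the dual knot of a non-integral surgery on a hyperbolic knot in $S^3$, in thin position with respect to a strongly irreducible Heegaard splitting of genus $g$. Baker, Gordon and Luecke showed that, apart from toroidal and Seifert fibered exceptions, the number of points in which $K$ meets a thick level is bounded by a linear function of $g$. We give a much shorter proof of their theorem, including its conclusions in the exceptional cases.
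\end{abstract}
\maketitle

\section{Introduction}

Let $K'$ be a hyperbolic knot in $S^3$ with exterior $X$, let $M=K'(p/q)$ be the result of $p/q$--surgery on $K'$, and let $K\subset M$ be the core of the surgery solid torus. Given a Heegaard surface $S$ of genus $g$ in $M$, one would like to bound the complexity of $K$ relative to $S$ in terms of $g$ alone. For $q\ge 18(g+1)$, work of Rieck \cite{rieck} shows that $K$ can be isotoped into $S$. For $q=1$ there is no bound, even when $g=2$ \cite{bgl3}. Baker, Gordon and Luecke dealt with all non-integral slopes in the following theorem.

\begin{thm}[{\cite[Theorem 8.1]{bgl}}]\label{thm:main}
One can choose a linear function $w\colon\mathbb N\to\mathbb N$ so that the following holds for every hyperbolic $K'$ and every slope with $q\ge2$. Put $K$ in thin position with respect to a strongly irreducible genus $g$ Heegaard splitting of $M$, and let $S$ be a thick level. Then at least one of these statements is true:
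\begin{enumerate}
\item $|K\cap S|\le 2w(g)$;
\item $M$ is toroidal;
\item $M$ is Seifert fibered over $S^2$ with exactly three exceptional fibers, and one of them has order $2$ or $3$.
\end{enumerate}
Moreover, for some genus $2$ splitting of $M$, the bridge number of $K$ is $0$ in case (2) and at most $w(2)$ in case (3).
\end{thm}

The purpose of this paper is to give a shorter proof. No lemma of \cite{bgl} is assumed.

\begin{remark}
The plan of the proof comes from \cite{bgl}: find bigons and trigons in a great web, and compare the labels they cover with the labels they miss. So do the count in Lemma~\ref{lem:web}, the three types of trigon, gnarls and the three vertices inside them, the trefoil exterior in Lemma~\ref{lem:trefoil}, and the construction of genus $2$ splittings in Lemma~\ref{lem:seifert}. Long \mobius bands, and the twist used in Lemma~\ref{lem:empty}, go back to Baker \cite{baker}.
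\end{remark}

\begin{remark}
The savings have four sources.
\begin{itemize}
\item One set of coordinates describes all bigons and trigons, whether or not their edges form an oriented cycle.
\item We introduce a parameter $k$ and discard everything that either uses up Euler characteristic or encloses more than $k$ vertices. This replaces the study of curve systems in \cite[\S3]{bgl}, and the separate estimates made there for Seifert fibered $M$.
\item The twelve classes of Type I and II trigons in \cite[\S6]{bgl} are replaced by three small subgraphs. The first is taken from that section, and the third is a variant of its hexagons.
\item The final count has enough slack to ignore half of the gnarls. This removes the analysis of nested gnarls in \cite[\S\S7--8]{bgl}.
\end{itemize}
The proof in \cite{bgl} also yields an explicit function, $w(g)=10{,}581(g-1)+394$. We prove the theorem as stated and do not compute our constant.
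\end{remark}

From now on $q\ge2$. We use the following known facts, together with two results on graphs of intersection stated in \S\ref{sec:graphs} and one in the proof of Lemma~\ref{lem:three}.

\begin{itemize}
\item[(F1)] $M$ is irreducible \cite{gl87}, $\pi_1(M)$ is not cyclic \cite{cgls}, and $M$ contains no Klein bottle \cite{gl95}. In particular $g\ge2$. Since $H_1(M)$ is finite, every torus in $M$ separates.
\item[(F2)] If $M$ is toroidal, then $K'$ is an Eudave-Mu\~noz knot \cite{gl04}, and these have tunnel number one \cite{em}.
\item[(F3)] If $M$ is not Haken, then $p/q$ is not a boundary slope of $X$. This is \cite[Theorem 2.0.3]{cgls}, whose other alternatives are excluded because $M$ is irreducible, $p\neq0$, and $S^3$ is a filling at distance $q>1$. It applies when $M$ is as in (3), since such a manifold with finite first homology is not Haken.
\item[(F4)] If a simple closed curve on a strongly irreducible Heegaard surface of $M$ lies in a $3$--ball, then it bounds a disk in one of the two handlebodies \cite[Lemma 3.3]{bgl2}.
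\end{itemize}

By (F2), in case (2) the knot $K$ is a core of a handlebody in a genus $2$ splitting, so it has bridge number $0$. We therefore assume that $M$ is atoroidal.

\subsection{Overview of the proof of Theorem~\ref{thm:main}}

Let $t=|K\cap S|$. The points of $K\cap S$ are the vertices of a graph $G_F\subset S$. Fix an integer $k\ge6$, and call a quantity \emph{negligible} if it is at most $C(g+t/k)$ for a constant $C$ that depends on nothing, not even on $k$. We show that either $t$ is negligible, or $M$ is as in (3) and $K$ has bridge number at most $4k$ in genus $2$. Taking $k$ large then proves the theorem.

In \S\ref{sec:fat} we show that, up to negligible error, $3t/4$ of the vertices belong to configurations that we call pods. By \S\S\ref{sec:esc}, \ref{sec:I} and \ref{sec:III}, all but a negligible number of these vertices lie on circles of length two in $G_F$, of two kinds. The essential circles cut $S$ mostly into annuli, and by \S\ref{sec:thinning} about half of these annuli, or more, contain at least two further vertices. The inessential circles each enclose at least three further vertices. In \S\ref{sec:proof} we deduce that at least $3t/11$ vertices lie on none of the circles, again up to negligible error. Since $3/4+3/11>1$, the number $t$ is negligible.

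\section{Fat vertexed graphs}\label{sec:fat}

\subsection{Thin position}

A Heegaard splitting gives a height function on the complement of two spines. The \emph{width} of a knot in Morse position is the sum of its intersection numbers with regular levels, one chosen between each two consecutive critical levels. A position of least width is \emph{thin}. A regular level is \emph{thick} if the nearest critical point below it is a minimum and the nearest above is a maximum, and \emph{thin} in the opposite case. The \emph{bridge number} is the least number of maxima, taken to be $0$ if the knot is isotopic into a level.

\begin{lemma}\label{lem:thin}
Let $K$ be thin and let $S'$ be a regular level. Let $K^*$ be a knot obtained from $K$ by replacing one or more disjoint subarcs $\lambda_i$, with endpoints on $S'$, by arcs in $S'$. If some $\lambda_i$ meets $S'$ in its interior, or if $S'$ is a thin level, then $K^*$ is not isotopic to $K$.
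\end{lemma}

\begin{proof}
Width depends only on the height function on the circle, which we modify on each $\lambda_i$. If $\lambda_i$ is above $S'$ near both ends, delete all its critical points except the highest. If it is below near both ends, delete all except the lowest. Otherwise delete them all. No level gains points, so the width does not increase, and it drops if anything is deleted.

Now lower each retained maximum to just above $S'$, and raise each retained minimum to just below $S'$. Interchanging two critical points of the same kind preserves width, and moving a maximum below a minimum reduces it. The result is the height function of a perturbation of $K^*$. Under either hypothesis, a deletion or a reducing interchange has occurred.
\end{proof}

The next lemma is the compression argument of Thompson \cite{thompson}.

\begin{lemma}\label{lem:compress}
Suppose $M$ is as in (3), and let $T$ be a closed separating surface that meets $K$ transversely in at least one point. Then $K$ is isotopic to a knot obtained from it by replacing disjoint subarcs with arcs in $T$, in such a way that the remaining subarcs are components of $K-T$, all on the same side of $T$. In particular, a thin position of $K$ has no thin level.
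\end{lemma}

\begin{proof}
Compress $T\cap X$ in $X$ as far as possible. By (F3), each resulting component with boundary is a boundary-parallel annulus. It cuts off a solid torus running along a subarc of $K$, and these solid tori are nested or disjoint. The subarcs $\lambda_i$ belonging to the maximal ones contain $K\cap T$. Push each $\lambda_i$ across its solid torus to a spanning arc of the annulus. This arc can be chosen to miss the compressing disks, and so to lie in $T$. The two adjacent arcs of $K$ leave it on the same side of $T$. The last assertion now follows from Lemma~\ref{lem:thin}.
\end{proof}

\subsection{The graphs $G_F$, $G_Q$ and the great web}\label{sec:graphs}

Let $S$ be as in Theorem~\ref{thm:main}. We may assume $t>2g-2$, so that $t>2$ and $K$ is not isotopic into $S$. Put $F=S\cap X$. The thin position argument of Gabai and Rieck \cite[Theorem 6.2]{rieck}, applied to the given thick level, provides a sphere $\hatQ\subset S^3$, meeting $K'$ in $u>0$ points, with the following property. After a proper isotopy, $F$ is transverse to $Q=\hatQ\cap X$, their boundaries meet minimally, and every arc of $F\cap Q$ is essential in both surfaces. As $X$ is irreducible, we may also assume that no circle of $F\cap Q$ is trivial in both.

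The arcs of $F\cap Q$ are the edges of graphs $G_F\subset S$ and $G_Q\subset\hatQ$ without trivial loops, whose vertices are the disks $S-F$ and $\hatQ-Q$. Number the vertices of $G_F$ by $\mathbb Z/t$ in order along $K$. Each edge endpoint in $G_Q$ is \emph{labeled} by the vertex of $G_F$ on which it lies, and the labels appear in order $q$ times around each vertex of $G_Q$. Two vertices are \emph{parallel} if the knot crosses the surface in the same direction at both. The \emph{parity rule} says that an edge joins parallel vertices in exactly one of the two graphs. We identify labels with vertices of $G_F$, and often shrink these vertices to points of $K$.

Since $q\ge2$ and $t>2g-2$, a theorem of Gordon and Luecke \cite[Theorem 6.1]{gordon} says that $G_Q$ contains a \emph{great web} $\Lambda$. This is a connected subgraph such that
\begin{itemize}
\item the vertices of $\Lambda$ are parallel;
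\item the rest of $G_Q$ lies in a single face of $\Lambda$, the \emph{outer} face;
\item at most $t+2g-2$ edge endpoints at vertices of $\Lambda$ belong to edges not in $\Lambda$. These endpoints are called \emph{ghosts}.
\end{itemize}
By the parity rule, the two labels of an edge of $\Lambda$ have opposite parity. Let $\Lambda_x$ consist of all the vertices of $\Lambda$ and those edges that have a label $x$.

\begin{lemma}\label{lem:web}
For all but at most $(t+2g-2)/4$ labels $x$, the graph $\Lambda_x$ has an inner disk face with two or three sides.
\end{lemma}

\begin{proof}
It suffices to treat a label $x$ carried by at most three ghosts. If some component of $\Lambda_x$ lies in an inner face of another, let $\Gamma$ be an innermost such component; it has no ghosts. Otherwise let $\Gamma$ be a component with the fewest ghosts labeled $x$. In either case the inner faces of $\Gamma$ are faces of $\Lambda_x$, and none is a monogon.

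Suppose they all have at least four sides. Let $\Gamma$ have $v$ vertices, $h$ ghosts labeled $x$, and outer face of length $n$. It has $e=qv-h$ edges, and $2e\ge4(1-v+e)+n$. Hence
\[
2h\ge 4+n+2(q-2)v .
\]
So $h\ge2$, which forces $\Gamma=\Lambda_x$, and $n\le2$. If $n>0$, then $h=3$ and $q=2$. In that case the vertices on the outer face carry at most $2n$ labels $x$. These include the three ghosts and one for each distinct edge of that face, so the face is bounded by a single edge traversed twice.

Thus $\Lambda_x$ is a single vertex or a single edge, with a ghost at each vertex. It follows that $\Lambda$ has no loops and that its edges are mutually parallel. There are fewer than $t$ of them, since $t$ parallel edges would include two with a label $x$. So $\Lambda$ has at least $2t>t+2g-2$ ghosts, a contradiction.
\end{proof}

\subsection{Bigons and trigons of $\Lambda_x$}

Over an interval of labels, $\partial X$ is a product $(\text{interval})\times S^1$. In it $\partial F$ consists of the circles $\{y\}\times S^1$, and $\partial Q$ consists of $qu$ arcs $(\text{interval})\times\{\theta\}$. So an edge endpoint has a label $y$ and an \emph{angle} $\theta$. An edge of $\Lambda$ joins non-parallel vertices of $G_F$, which gives the following.

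\medskip
\noindent\textbf{Side rule.} \emph{The directions of increasing angle at the two ends of an edge of $\Lambda$ point to the same side of that edge in $S$.}
\medskip

A \emph{half-integer} is an element of $\mathbb Z+\frac12$, and an \emph{index} is a positive half-integer.

\begin{defn}\label{def:pod}
Let $n=2$ or $3$. An \emph{$n$--pod} $\sigma$ consists of an interval $J=J(\sigma)$ of at most $t$ labels, half-integers $a_1,\dots,a_n$, distinct angles $\theta_1,\dots,\theta_n$, and $n$ families of parallel edges of $\Lambda$, called \emph{arms}. Subscripts are taken modulo $n$, and we require:
\begin{enumerate}
\item $J$ consists of the labels between $\min a_i$ and $\max a_i$, together with $\ell\ge1$ further labels at each end. If $n=2$ then $a_1=a_2$.
\item The $i$th arm has an edge from $(a_i+s,\theta_i)$ to $(a_{i+1}-s,\theta_{i+1})$ for each index $s$ such that both labels are in $J$. Consecutive edges cobound bigon faces of $\Lambda$.
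\item The edges of index $\frac12$ bound a face of $\Lambda$, the \emph{center}, whose corners are $[a_i-\frac12,a_i+\frac12]\times\{\theta_i\}$.
\end{enumerate}
\end{defn}

The two labels of an edge have opposite parity, so each $a_i+a_j$ is odd and each $a_i-a_j$ is even. We regard the faces of a pod as lying in $M$, with their corners joined to $K$ by radial strips in $\nbhd(K)$.

\begin{lemma}\label{lem:pods}
All but at most $(t+2g-2)/4$ labels lie in the interval of some pod.
\end{lemma}

\begin{proof}
Let $f$ be an $n$--sided face of $\Lambda_x$ given by Lemma~\ref{lem:web}, and number the labels so that $x=0\equiv t$. No corner of $f$ has $x$ in its interior, so the corners are subintervals of $[0,t]$. As the vertices are parallel, we can traverse $\partial f$ so that the labels increase along every corner.

There are no trivial loops, so the edges in $f$ form $n$ parallel families around an $n$--sided face of $\Lambda$. Let $a_i$ be the midpoints of its corners. The $i$th family joins $a_i+s$ to $a_{i+1}-s$, and it continues until one of these labels is $0$ or $t$. When $n=2$, there is therefore a bigon with both corners centered at $(a_1+a_2)/2$, and we take it as the center.

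The $i$th corner of $f$ runs from $\max(0,a_{i-1}+a_i-t)$ to $\min(t,a_i+a_{i+1})$. Any two of these intervals overlap, so the corners have distinct angles. Finally, take $\ell$ as large as possible with $J\subset[0,t]$. Then $J$ contains $0$ or $t$. It does not contain both, because $\min a_i+\max a_i$ is odd and $t$ is even.
\end{proof}

A pod with all $a_i$ equal is an \emph{extended Scharlemann cycle} of length $n$. A $3$--pod with exactly two $a_i$ equal has \emph{Type III}. A $3$--pod with distinct $a_i$ has \emph{Type I} or \emph{Type II} according as $a_i<a_{i+1}$ holds for one or two values of $i$. Whenever $a_i<a_{i+1}$, the edges of the $i$th arm with labels between $a_i$ and $a_{i+1}$ form a $2$--pod. So every label between $\min a_i$ and $\max a_i$ lies in the interval of a $2$--pod.

We call extended Scharlemann cycles and Type III pods \emph{symmetric}. In a symmetric pod, reflection in the midpoint of $J$ pairs off the labels, and each pair spans a subgraph of $G_F$ called a \emph{link}, as follows.
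\begin{itemize}
\item In a $2$--pod each pair is joined by two edges. They form a circle, a \emph{\mobius link}.
\item In an extended Scharlemann cycle of length $3$ each pair is joined by three edges. They form a \emph{$\theta$--link}.
\item In a Type III pod we may assume $a_1<a_2=a_3$, after reversing $K$ if necessary. The pairs between $a_1$ and $a_2$ span the \mobius links of the $2$--pod in the first arm. The pair $a_2+s$, $a_1-s$ is joined by an edge of the first arm and an edge of the third. These form a circle $\g_s$, a \emph{gnarl}.
\end{itemize}

\begin{remark}\label{rem:circles}
Faces of $\Lambda$ may contain circles of $F\cap Q$. We will attach to these faces a subsurface $E\subset S$ that is either a disk or an annulus whose core does not lie in a ball. A circle in which $E$ meets a face then bounds a disk in $E$. Choose one that is innermost in the face, and replace that disk by a copy of the subdisk of the face. Repeating this makes $E$ disjoint from the interiors of the faces. It removes an even number of points from $K\cap E$, and changes nothing near $\partial E$ or near edges connected to $\partial E$. We do this without comment. If $E$ has no interior vertex, there are no such circles and nothing changes.
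\end{remark}

\section{Large subgraphs and Seifert pieces}

Let $H$ be a connected subgraph of $G_F$ that does not lie in a disk in $S$. Let $H^+$ be the union of a regular neighborhood of $H$ with those complementary components that are disks. Call $H$ \emph{small} if $H^+$ is an annulus containing at most $k$ vertices, and \emph{large} otherwise. In particular, $H$ is large if it does not lie in an annulus.

\begin{lemma}\label{lem:large}
A collection of large subgraphs, each meeting at most $\nu$ of the others, has at most $(\nu+1)(2g-2+t/k)$ members.
\end{lemma}

\begin{proof}
Pass to a pairwise disjoint subcollection containing at least $1/(\nu+1)$ of the members. Since no member lies in a disk, the surfaces $H^+$ are disjoint, and their boundaries are essential. At most $2g-2$ of them have negative Euler characteristic, and at most $t/k$ contain more than $k$ vertices.
\end{proof}

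\begin{lemma}\label{lem:intervals}
Consider a family of label intervals, each containing a label that is in none of the others. Then each label lies in at most two of the intervals. The family splits into three subfamilies of pairwise disjoint intervals, and into two if some label is not covered.
\end{lemma}

\begin{proof}
Choose such a private label in each interval, and order the intervals cyclically by these labels. An interval can meet only its two neighbors. An uncovered label breaks the cycle.
\end{proof}

\begin{lemma}\label{lem:seifert}
Let $P\subset M$ be Seifert fibered over the disk with two exceptional fibers, one of order $2$ or $3$, and suppose $P$ does not lie in a ball. Suppose $P$ is a genus $2$ handlebody with a $2$--handle attached, and $K\cap P$ consists of $n$ arcs parallel to the cocore of that handle. Then $M$ is as in (3), and $K$ has bridge number at most $n$ for some genus $2$ splitting.
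\end{lemma}

\begin{proof}
The torus $\partial P$ compresses outside $P$, and the resulting sphere bounds a ball that does not contain $P$. So $M-P$ is a solid torus. By (F1), the fibration extends over it with a third exceptional fiber.

The knot $K$ is not isotopic into $M-P$. Otherwise, as $K$ does not lie in a ball, $\partial P$ would be incompressible in $X$, hence boundary-parallel, and $X\cong P$ would be Seifert fibered. By Lemma~\ref{lem:compress}, we can therefore isotope $K$ to consist of some of the $n$ cocore arcs together with arcs on $\partial P$. Push the latter slightly out of $P$. Drill out one more cocore arc from $P$ and add its neighborhood to $M-P$. This gives a genus $2$ splitting, and $K$ meets each handlebody in at most $n$ simultaneously boundary-parallel arcs.
\end{proof}

Until the end of the proof of Proposition~\ref{prop:main} we make the following assumption.

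\begin{itemize}
\item[$(*)$] It is not the case that $M$ is as in (3) and $K$ has bridge number at most $4k$ for some genus $2$ splitting.
\end{itemize}

\section{Extended Scharlemann cycles of length $2$ and $3$}\label{sec:esc}

Take a link of an extended Scharlemann cycle of length $m$. Let $Z$ be the union of the faces inside that link, with their radial strips, and let $\kappa$ be the arc $K\cap Z$.

If $m=2$, then $Z$ is a \mobius band. Put $Y=Z$, let $c$ be the link, and let $e$ be an edge of $c$. If $m=3$, suppose that two edges $e,e'$ of the link bound a disk $D\subset S$ whose interior meets no link of this cycle. Put $Y=Z\cup D$, and let $c$ be the union of $e$ and the third edge. In both cases we call $Y$ the \emph{cap} of $c$.

\begin{lemma}\label{lem:cap}
The neighborhood $V=\nbhd(Y)$ is a solid torus with core $\kappa\cup e$, and $c$ winds $m$ times around it. The curve $c$ does not lie in a ball. No link of an extended Scharlemann cycle lies in a disk in $S$.
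\end{lemma}

\begin{proof}
The complex $Y$ collapses onto $\kappa\cup e$, starting from the other edge of $c$. Modulo $\kappa$, the $m$ edges of the link have product $1$ in $\pi_1(Y)$, and $e'=e$ when $m=3$. Hence $c$ represents $e^{\pm m}$.

Push $c$ along $S$ to $\partial V$. The framings given by $S$ and $\partial V$ agree. Surgery on $c$ with this framing produces a manifold containing $V$ with a $2$--handle attached along $c$, which is a punctured lens space of order $m$. If $c$ lay in a ball, then by (F4) the surgered manifold would be $M\#(S^1\times S^2)$. By (F1), this has no such summand.

In particular no \mobius link lies in a disk. If a $\theta$--link did, then an innermost such link of the same cycle would have a disk $D$ as above, and its curve $c$ would lie in a ball.
\end{proof}

It follows that a small $\theta$--link has a disk $D$ as above, containing at most $k$ vertices, and that its other two circles do not lie in balls. Any two arms of the cycle form an annulus that meets each link in a circle. So the inessential circle comes from the same two arms in all small links of the cycle, and we can choose the curves $c$ in all of them on one such annulus $R$. For a $2$--pod, let $R$ be the annulus between the innermost and outermost links.

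The \mobius links, and the chosen curves in small $\theta$--links, will be called \emph{band curves}. Each has a cap.

\begin{lemma}\label{lem:klein}
Two \mobius links with disjoint caps are not parallel in $S$.
\end{lemma}

\begin{proof}
Otherwise we could choose a link in each cap so that the two cobound an annulus containing no other link of either cap. This annulus and the two \mobius bands would form a Klein bottle.
\end{proof}

\begin{defn}
Let $\Sigma$ be a family of symmetric pods whose intervals cover every label that lies in the interval of some symmetric pod, chosen to minimize $\sum|J(\sigma)|$.
\end{defn}

Lemma~\ref{lem:intervals} applies to $\Sigma$. Also, \emph{two links of $\Sigma$ share at most one vertex}. Indeed, if links of $\sigma$ and $\tau$ had the same two vertices, the midpoints of $J(\sigma)$ and $J(\tau)$ would be equal or antipodal in $\mathbb R/t\mathbb Z$. In the first case one interval contains the other. In the second, the two end labels of $J(\sigma)$ lie in $J(\tau)$ and can be removed. Both contradict minimality.

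If two band curves share a vertex without crossing there, we pull them apart at that vertex.

\begin{lemma}\label{lem:pair}
Let $c,c'$ be band curves of different pods of $\Sigma$ that cobound an annulus $B\subset S$. Then the interior of $B$ contains either more than $k$ vertices, or a vertex of a link in one of their caps.
\end{lemma}

\begin{proof}
Suppose not, and let $Y,Y'$ be the caps. They may overlap along $K$, in at most two intervals, possibly points. An end $y$ of such an interval is a vertex of $c$ or $c'$, say of $c'$, and it also lies on a link $L$ of $Y$. Every circle in $L$ can be made disjoint from $c$. Every circle in the link of $c'$ is trivial or parallel to $c$. So these circles have intersection number zero, and since the two links meet only at $y$, none of them cross there. Thus the angles of $Y$ and those of $Y'$ lie in disjoint arcs of $S^1$.

We can therefore pull $Y$ and $Y'$ apart along each overlap, leaving $K$ between them. Push the rest of $K$ off the strips as well. This costs at most one transverse crossing of each cap, where $K$ may have to change sectors between two overlaps. If the disk $D$ of a cap lies in $B$, remove it from $B$. Now $B$ joins two disjoint caps, and $K$ meets $Y\cup B\cup Y'$ transversely in at most $3k+6\le4k$ points.

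Each point of $K\cap Y$ can be traded for a point of $K\cap B$. A point in $D$ slides across the edge of $D$ not on $\partial B$, into $Z$. A point in $Z$ slides across an edge of $c$ not on $\partial D$, into $B$. Do the same for $Y'$.

Then $P=\nbhd(Y\cup B\cup Y')$ is Seifert fibered over the disk with two exceptional fibers, of orders $2$ or $3$. It contains $c$, so it does not lie in a ball. The two solid tori and a neighborhood of a spanning arc of $B$ form a genus $2$ handlebody, and the rest of $B$ is the core of a $2$--handle. Lemma~\ref{lem:seifert} contradicts $(*)$.
\end{proof}

\section{Thinning with extended Scharlemann cycles}\label{sec:thinning}

\begin{lemma}\label{lem:empty}
Let $c,c'$ be band curves of one extended Scharlemann cycle. Suppose they cobound an annulus $B\subset S$ whose interior contains no vertex of that cycle. Then the number of vertices in the interior of $B$ is even. If it is zero, then $c$ and $c'$ lie in consecutive links, and the annulus $R'\subset R$ between them is parallel to $B$ across a solid torus whose interior misses $K$.
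\end{lemma}

\begin{proof}
Let $c$ be the inner curve, and let $c'$ lie $j$ links further out. By (F1), $T=R'\cup B$ is a separating torus. It contains two arcs $\kappa_1,\kappa_2$ of $K$, each crossing $S$ in $j-1$ interior points.

Along each of $c$ and $c'$, the surface $S$ and the faces of the cycle form four quadrants. One quadrant is bounded by $T$, and $K$ leaves $T$ on the side containing the other three. The two distinguished quadrants lie on the same side of $B$, and hence of $T$, exactly when $j$ is odd. So both arcs $\kappa_i$ can be pushed off $T$ if $j$ is odd, and both can be made to cross $T$ once if $j$ is even. As $T$ separates, the first assertion follows.

Now suppose $B$ has no interior vertex. The torus $T$ is compressible, and it does not lie in a ball because it contains $c$. So any side on which it compresses is a solid torus.

Suppose $j$ is even. Choose disjoint spanning arcs $\delta_1,\delta_2$ of $B$ with $\partial\delta_i=\partial\kappa_i$. The circles $\kappa_i\cup\delta_i$ are parallel on $T$. A Dehn twist along $T$ in their direction carries $K$ to the knot obtained by replacing each $\kappa_i$ with $\delta_i$. This twist is isotopic to the identity, by rotating the solid torus that $T$ bounds. This contradicts Lemma~\ref{lem:thin}.

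So $j$ is odd. Let $W$ be the side of $T$ containing the distinguished quadrants. The other side, $W'$, contains $K$ and the cap $Y$ of $c$.

Suppose $W$ is not a solid torus. Then $T$ is incompressible in $W$, and $W'$ is a solid torus. As $K$ does not lie in a ball, $T$ pushed into $X$ is incompressible, hence boundary-parallel. So $K$ is a core of $W'$. The frontier of $V=\nbhd(Y)$ in $W'$ is an incompressible annulus, so it is boundary-parallel. It is not parallel through $V$, since $c$ winds at least twice around $V$. Hence the core $\kappa\cup e$ of $V$ is also a core of $W'$, and so it is isotopic to $K$. This contradicts Lemma~\ref{lem:thin}, as $K-\kappa$ passes through the vertices of $c'$.

Thus $W$ is a solid torus, and $c$ is not a meridian of it. If $c$ winds more than once around $W$, shrink $W$ and join it to $c$ by an annulus. The last two paragraphs of the proof of Lemma~\ref{lem:pair}, with $W$ in place of the second cap, then contradict $(*)$. So $W$ is a parallelism from $R'$ to $B$. It carries the arcs $\kappa_i$ into $S$, and Lemma~\ref{lem:thin} gives $j=1$.
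\end{proof}

\begin{cor}\label{cor:two}
Three band curves of one extended Scharlemann cycle cannot cobound two adjacent annuli in $S$ that both have no interior vertex.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:empty}, the curves would lie in three consecutive links. The two parallelisms would carry into $S$ the two arcs of $K$ that run from the first link to the third. This contradicts Lemma~\ref{lem:thin}.
\end{proof}

\section{Trigons of Type I or II}\label{sec:I}

\begin{prop}\label{prop:I}
The number of labels that lie in the interval of a Type I or II pod, but not in the interval of any pod of $\Sigma$, is negligible.
\end{prop}

\begin{proof}
Take a minimal family of Type I and II pods covering these labels. A pod $\sigma$ accounts for at most $2\ell$ of them, since its other labels lie in $2$--pods. We will find large subgraphs $H(s)$ for at least $\ell/48$ indices $s$. Each has at most eleven vertices, all in $J(\sigma)$ and all of the form $\text{constant}\pm s$. By Lemma~\ref{lem:intervals}, each such subgraph meets a bounded number of the others, from $\sigma$ or from other pods. Lemma~\ref{lem:large} then finishes the proof.

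Write the $a_i$ in order as $p_1<p_2<p_3$, and put $\delta=p_3-p_2$, $\delta'=p_2-p_1$ and $d=p_3-p_1$. Reversing $K$ if necessary, assume $\delta\le\delta'$. The arm between the corners at $p_i$ and $p_j$ is the \emph{$ij$--arm}. It has an edge from $y$ to $p_i+p_j-y$ whenever $y>\max(p_i,p_j)$ and both labels are in $J$. We use one of three constructions.

\smallskip
\noindent\textbf{(A)} \emph{For $s<\min(\ell,\delta)$.} Edges of the $23$--, $13$-- and $12$--arms form a path
\[
p_2-s,\quad p_3+s,\quad p_1-s,\quad p_2+s .
\]
Let $H(s)$ be this path together with the \mobius links through its two ends. We show that it does not lie in an annulus. In Type II the two links have disjoint caps, and Lemma~\ref{lem:klein} applies.

In Type I both links belong to the $2$--pod between $p_1$ and $p_3$. Both ends of the path have the angle $\gamma$ of the corner at $p_2$, which that $2$--pod does not use. By the side rule, the angle $\gamma$ lies on opposite sides of a \mobius link at its two vertices. This settles the case in which the two links coincide.

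Otherwise the link through $p_2+s$ is the outer one. Suppose the links cobound an annulus $B$ containing the path. No other link of the $2$--pod lies in $B$, since it would have to cross the path. So $B$ and the part of $R$ between the links form a closed surface $T$. Consider the following loop. Start on the corner of the center at $p_2$ and run along $\partial X$ at angle $\gamma$ up to level $p_3$. Go around $K$ to the corner at $p_3$, and return through the center. This loop misses $R\cap T$, and it can meet $B$ only at vertices of $\partial B$. It crosses $B$ at $p_2+s$. It does not pass $p_2-s$, and at the other vertex of the inner link the angle $\gamma$ is on the side away from $B$. So the loop meets $T$ exactly once, contrary to (F1).

\smallskip
\noindent\textbf{(B)} \emph{For $s+3\delta<\min(\ell,d/2)$.} Put $y_j=p_3+s+j\delta$ for $j=0,1,2$. A $12$--edge followed by a $13$--edge leads from $y_j$ to $y_{j+1}$, and a $23$--edge joins $y_j$ to $p_2-s-j\delta$. These last three labels lie in the upper half of one $2$--pod, so they lie on three different \mobius links. Let $H(s)$ be the resulting tree together with these links. It does not lie in an annulus, since there one of the links would separate the other two.

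\smallskip
\noindent\textbf{(C)} \emph{For $s+2d<\ell$.} Put $y_j=p_3+s+jd$ and $z_j=p_1-s-jd$ for $j=0,1,2$. A $13$--edge joins $y_j$ to $z_j$. For $j=0,1$, a $12$--edge followed by a $23$--edge leads from $y_j$ to $y_{j+1}$ through $z_j-\delta$. A $23$--edge followed by a $12$--edge leads from $z_j$ to $z_{j+1}$ through $y_j+\delta'$. These ten vertices are distinct, and the edges form a graph $H(s)$ consisting of three paths from $y_1$ to $z_1$.

The paths leave $y_1$ along the arms $13,12,23$ and reach $z_1$ along the arms $13,23,12$, respectively. The three arms have the same cyclic order of angles at $y_1$ and at $z_1$. These vertices are not parallel, so the arms have opposite cyclic orders there in $S$. Hence the three paths have the same cyclic order at both ends, and a neighborhood of $H(s)$ is a punctured torus.

\smallskip
If $\delta\ge\ell/48$, then (A) provides enough subgraphs. Otherwise $\ell>96$. In that case (B) applies to every $s<\ell/16$ if $\ell<4d$, and (C) applies to every $s<\ell/2$ if $\ell\ge4d$.
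\end{proof}

\section{Type III trigons}\label{sec:III}

Let $\sigma$ be a Type III pod with $a=a_1<a_2=a_3=b$, and put $d=b-a$. Write $\alpha,\beta,\gamma$ for $\theta_1,\theta_2,\theta_3$, and orient $S^1$ so that they occur in this cyclic order. The gnarl $\g_s$ has one edge from $(b+s,\alpha)$ to $(a-s,\beta)$ and one from $(b+s,\gamma)$ to $(a-s,\alpha)$. By the side rule, the sector from $\gamma$ to $\alpha$ at $b+s$ and the sector from $\alpha$ to $\beta$ at $a-s$ lie on the same side of $\g_s$. Call this the \emph{inner} side.

The edges of the second arm are the \emph{legs}. They run from $(b+s,\beta)$ to $(b-s,\gamma)$, so they meet gnarls only on the outer side. The leg from $\g_s$ leads to $\g_{s-d}$ if $s>d$, and to a \mobius link if $s<d$. Thus every gnarl lies on a \emph{chain} of legs and gnarls that ends at a \mobius link, its \emph{trunk}. Each trunk has at most two chains.

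Trunks are essential. So if $\g_s$ is inessential, the disk $D_s\subset S$ that it bounds lies on its inner side, and the interior of $D_s$ contains no vertex of $J(\sigma)$.

For indices $r,s<\ell$ with $r<d$ we use two disks in $Q$. The disk $f_1$ is the center together with the first two arms up to index $r$ and the third arm up to index $s$. The disk $f_2$ is the part of the first arm between indices $d-r$ and $d+s$. Their corners are
\begin{align*}
f_1&:\quad [a-s,a+r]\times\{\alpha\},\quad [b-r,b+r]\times\{\beta\},\quad [b-r,b+s]\times\{\gamma\};\\
f_2&:\quad [b-r,b+s]\times\{\alpha\},\quad [a-s,a+r]\times\{\beta\}.
\end{align*}
Each of them has one edge of $\g_s$ in its boundary.

\begin{lemma}\label{lem:three}
If $s\ge\frac32$ and $\g_s$ is inessential, then $D_s$ has at least three interior vertices.
\end{lemma}

\begin{proof}
Suppose first that it has none, and take $r=\frac32$. Push $f_2$ slightly off $Q$ in the direction of decreasing angle, so that its corners have angles $\alpha^-$ and $\beta^-$. It is then disjoint from $f_1$, even when $d=2$, and its edge on $\g_s$ has moved into $D_s$. Consider the rectangles
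\[
[b-r,b+s]\times[\gamma,\alpha^-]\qquad\text{and}\qquad[a-s,a+r]\times[\alpha,\beta^-]
\]
in $\partial X$, and the part of $D_s\cap X$ between $f_1$ and $f_2$. Together they form a strip that joins $f_1$ to $f_2$ and is otherwise disjoint from both. The union is an embedded disk in $X$, bounded by the corner $[b-r,b+r]\times\{\beta\}$ and an arc in $F$. So the arc $[b-\frac32,b+\frac32]$ of $K$ can be isotoped into $S$, contrary to Lemma~\ref{lem:thin}.

Now suppose $D_s$ has one or two interior vertices. Each vertex of $G_F$ has valence $qu$. There is no loop at an interior vertex: it would have to enclose the other interior vertex, all of whose $qu$ edges would then end at the first. The two inner sectors of $\g_s$ contain fewer than $qu$ edge endpoints in total. So there are exactly two interior vertices, and they are joined by more than $qu/2\ge u$ mutually parallel edges.

If the two vertices are parallel, this family contains a Scharlemann cycle of length $2$, which gives a projective plane in $S^3$. If they are not, then by \cite[\S5]{gli} a family of $u$ such edges, with $Q$ planar, yields a cable space in $X$ containing $\partial X$. This is impossible, since $X$ is hyperbolic.
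\end{proof}

\begin{lemma}\label{lem:trefoil}
If $s<d/2$ and $\g_s$ is essential, then the union $H$ of $\g_s$, its leg and its trunk is large.
\end{lemma}

\begin{proof}
Suppose $H$ is small. Then $\g_s$ and its trunk cobound an annulus, which the leg cuts into a disk $D$. Take $r=s$, and let $Z$ be the union of $f_1$ and $f_2$ with their radial strips. It meets $K$ in the disjoint arcs $[a-s,a+s]$ and $[b-s,b+s]$. The five edges of $\partial f_1\cup\partial f_2$ are those of $H$. The other edges in $Z$ lie on the corresponding graphs for smaller indices. These graphs miss $H$ and contain essential circles, so they miss $D$.

The complex $Z$ collapses to a connected graph of Euler characteristic $-1$. Hence $P=\nbhd(Z\cup D)$ is a genus $2$ handlebody with a $2$--handle attached. To compute $\pi_1(P)$, shrink $f_2$ and the two arcs of $K$ to a point. Let $x,y,z$ be the edges of $\partial f_1$ in the first, second and third arms, oriented as in Definition~\ref{def:pod}. Then $xyz=1$. By the side rule, $\partial D$ turns alternately towards increasing and decreasing angle at successive vertices, and it reads $yx^{-1}y^{-1}z$. Eliminating $z$ and putting $v=xy^2$ gives
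\[
\pi_1(P)=\langle x,y\mid y=xy^2x\rangle=\langle v,y\mid v^2=y^3\rangle .
\]
This group is not a free product and has non-trivial center. So $P$ is irreducible and, by \cite{wald}, Seifert fibered. Its base is the disk, with exceptional fibers of orders $2$ and $3$.

Since $P$ contains the trunk, it does not lie in a ball. After $K$ is pushed off $Z$, it meets $D$ in at most $k$ points. Lemma~\ref{lem:seifert} contradicts $(*)$.
\end{proof}

\begin{prop}\label{prop:III}
The number of Type III pods in $\Sigma$ is negligible, and so is the number of their essential gnarls.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:intervals}, it suffices to treat a subfamily with disjoint intervals. The innermost \mobius links of its Type III pods are disjoint and essential, and no two are parallel by Lemma~\ref{lem:klein}. So there are at most $3g-3$ such pods.

For an essential gnarl $\g_s$, follow its chain towards the trunk until two more essential circles have been met, or the chain ends. Let $H(s)$ be the subgraph traversed, including these circles. Each $H(s)$ meets at most six others. If $H(s)$ contains three essential circles, it does not lie in an annulus, because the chain stays on one side of each of them.

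So if $H(s)$ is small, then $\g_s$ is parallel to its trunk, and does not lie in a ball. The gnarls of a pod are all isotopic in $M$, across the annulus formed by the first and third arms. Hence all the gnarls of this pod are essential. It follows that $s<d$, and Lemma~\ref{lem:trefoil} gives $s>d/2$. Then $\g_{d-s}$ is essential, and $H(d-s)$ is large by the same lemma. Thus at least half of the graphs $H(s)$ are large, and Lemma~\ref{lem:large} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{prop}\label{prop:main}
Suppose $M$ is atoroidal and $(*)$ holds. Then $t$ is negligible.
\end{prop}

\begin{proof}
Discard the following links of $\Sigma$:
\begin{itemize}
\item large $\theta$--links;
\item links whose band curve crosses another band curve of $\Sigma$;
\item essential gnarls, and the gnarls $\g_{1/2}$.
\end{itemize}
Each link meets at most two others, and two circles crossing once form a large subgraph. By Lemma~\ref{lem:large} and Proposition~\ref{prop:III}, the number of discarded links is negligible.

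Let $\calC$ be the set of band curves in the remaining links, pulled apart at common vertices. Call the remaining gnarls \emph{kept}. Let $\calU$ be the set of vertices that lie neither on a curve of $\calC$ nor on a kept gnarl. Write $\varepsilon$ for any negligible quantity. By Lemma~\ref{lem:pods} and Proposition~\ref{prop:I},
\begin{equation}\label{eq:upper}
|\calU|\le t/4+\varepsilon .\tag{i}
\end{equation}

\smallskip
\noindent\emph{Gnarls.} The disk bounded by a kept gnarl contains at least three vertices of $\calU$ in its interior. To see this, pass to an innermost such disk inside it. A circle of length two through an interior vertex of this disk would lie in the disk, so it is neither a curve of $\calC$ nor a kept gnarl. Now apply Lemma~\ref{lem:three}. Since links share at most one vertex, no curve of $\calC$ enters the interior of any of these disks.

Split $\Sigma$ into subfamilies as in Lemma~\ref{lem:intervals}. Choose the one with the most kept gnarls, and let $n$ be their number. Their $n$ disks are disjoint. Indeed, each of these gnarls is joined to an essential trunk by a chain that misses the gnarls of the other pods in the subfamily, and the disk of a gnarl contains no interior vertex of its own pod. Hence
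\begin{equation}\label{eq:gnarls}
3n\le|\calU| .\tag{ii}
\end{equation}

\smallskip
\noindent\emph{Annuli.} Cut $S$ along $\calC$. The pieces that are not annuli have at most $6g-6$ boundary components in total. Call an annular piece \emph{good} if it has at most $k$ interior vertices, none of them on a discarded link. The number of other annuli is negligible. So all but a negligible number of curves of $\calC$ have good annuli on both sides.

By Lemma~\ref{lem:pair}, the two boundary curves of a good annulus belong to the same pod. By Corollary~\ref{cor:two}, of two adjacent good annuli at least one has an interior vertex. If $m$ is the number of good annuli that have an interior vertex, then
\begin{equation}\label{eq:curves}
|\calC|\le 2m+\varepsilon .\tag{iii}
\end{equation}

Each of these $m$ annuli has at least two interior vertices, by Lemma~\ref{lem:empty}. Either they are all in $\calU$, or the annulus contains the disk of a kept gnarl. In both cases it contains at least two vertices of $\calU$. If it contains $j$ of the $n$ chosen disks, then it contains at least $\max(2,3j)\ge2+j$ vertices of $\calU$. Counting the chosen disks outside these annuli as well, we obtain
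\begin{equation}\label{eq:both}
2m+n\le|\calU| .\tag{iv}
\end{equation}

\smallskip
\noindent\emph{Conclusion.} Suppose some label is not covered by $\Sigma$. Then there are two subfamilies, so there are at most $2n$ kept gnarls. By \eqref{eq:gnarls}--\eqref{eq:both},
\[
t-|\calU|\le 2|\calC|+4n\le 2(2m+n)+2n+\varepsilon\le\tfrac83|\calU|+\varepsilon .
\]
With \eqref{eq:upper} this gives $t\le\frac{11}{12}t+\varepsilon$, so $t$ is negligible.

If $\Sigma$ covers every label, then each vertex of $\calU$ is on a discarded link, so $|\calU|$ is negligible. There are at most $3n$ kept gnarls, and $t-|\calU|\le4m+6n+\varepsilon\le4|\calU|+\varepsilon$. Again $t$ is negligible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The toroidal case follows from (F2), so let $M$ be atoroidal. Proposition~\ref{prop:main} gives an absolute constant $C$, which we take to be an integer at least $3$, such that $(*)$ implies $t\le C(g+t/k)$. Put $k=2C$ and $w(g)=4Cg$. Then either $t\le2Cg$, so that (1) holds, or $M$ is as in (3) and $K$ has bridge number at most $4k=w(2)$ for some genus $2$ splitting.

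It remains to prove the bound on bridge number whenever $M$ is as in (3). Such an $M$ has a genus $2$ splitting. This splitting is strongly irreducible, because a weakly reducible genus $2$ splitting is reducible, contrary to (F1). Put $K$ in thin position with respect to it, and apply the previous paragraph. Either we already have the bound, or a thick level meets $K$ in at most $4C$ points. By Lemma~\ref{lem:compress} there is no thin level, so in the latter case $K$ has at most $2C\le w(2)$ maxima.
\end{proof}

\begin{thebibliography}{99}

\bibitem{baker} K.~L. Baker, \emph{Small genus knots in lens spaces have small bridge number}, Algebr. Geom. Topol. \textbf{6} (2006), 1519--1621.

\bibitem{bgl} K.~L. Baker, C. Gordon and J. Luecke, \emph{Bridge number, Heegaard genus and non-integral Dehn surgery}, Trans. Amer. Math. Soc. \textbf{367} (2015); arXiv:1202.0263.

\bibitem{bgl2} K.~L. Baker, C. Gordon and J. Luecke, \emph{Obtaining genus 2 Heegaard splittings from Dehn surgery}, Algebr. Geom. Topol. \textbf{13} (2013), 2471--2634.

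\bibitem{bgl3} K.~L. Baker, C. Gordon and J. Luecke, \emph{Bridge number and integral Dehn surgery}, arXiv:1303.7018.

\bibitem{cgls} M. Culler, C.~McA. Gordon, J. Luecke and P.~B. Shalen, \emph{Dehn surgery on knots}, Ann. of Math. (2) \textbf{125} (1987), 237--300.

\bibitem{em} M. Eudave-Mu\~noz, \emph{Non-hyperbolic manifolds obtained by Dehn surgery on hyperbolic knots}, Geometric Topology (Athens, GA, 1993), Amer. Math. Soc., 1997, 35--61.

\bibitem{gordon} C.~McA. Gordon, \emph{Combinatorial methods in Dehn surgery}, Lectures at Knots '96, World Scientific, 1997; arXiv:math/9704223.

\bibitem{gli} C.~McA. Gordon and R.~A. Litherland, \emph{Incompressible planar surfaces in 3-manifolds}, Topology Appl. \textbf{18} (1984), 121--144.

\bibitem{gl87} C.~McA. Gordon and J. Luecke, \emph{Only integral Dehn surgeries can yield reducible manifolds}, Math. Proc. Cambridge Philos. Soc. \textbf{102} (1987), 97--101.

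\bibitem{gl95} C.~McA. Gordon and J. Luecke, \emph{Dehn surgeries on knots creating essential tori, I and II}, Comm. Anal. Geom. \textbf{3} (1995), 597--644, and \textbf{8} (2000), 671--725.

\bibitem{gl04} C.~McA. Gordon and J. Luecke, \emph{Non-integral toroidal Dehn surgeries}, Comm. Anal. Geom. \textbf{12} (2004), 417--485.

\bibitem{rieck} Y. Rieck, \emph{Heegaard structures of manifolds in the Dehn filling space}, Topology \textbf{39} (2000), 619--641.

\bibitem{thompson} A. Thompson, \emph{Thin position and bridge number for knots in the 3-sphere}, Topology \textbf{36} (1997), 505--507.

\bibitem{wald} F. Waldhausen, \emph{Gruppen mit Zentrum und 3-Mannigfaltigkeiten}, Topology \textbf{6} (1967), 505--517.

\end{thebibliography}

\end{document}
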